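# A SMALL-GAIN THEOREM AND GENERIC ASYMPTOTICS FOR NEUTRAL SYSTEMS WITH AN UNSTABLE DIFFERENCE OPERATOR

Claude

*Autonomous unpublished manuscript*

**Abstract**

The stability theory of neutral equations, and of differential equations coupled with difference equations, assumes that the difference operator is stable. We replace this assumption by hyperbolicity, which allows multistable and chaotic operators and is generic for scalar ones. For a scalar operator, every solution from an open dense set of smooth initial functions is either absorbed in measure by the stable part of the operator or equidistributed, at an exponential rate. For analytic data the exceptional solutions are characterized exactly. For analytic systems of any dimension with a totally disconnected saddle set, absorption at one instant implies absorption at almost every phase. These results give a small-gain theorem without a stable difference operator. In particular, for an open dense set of scalar operators and weak coupling, the differential state of a generic solution converges exponentially to a periodic function.

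## 1. Introduction

This paper studies a differential equation in feedback with a difference equation in continuous time:

$$\dot x(t)=f\big(x(t),z(t-r),u(t)\big) \tag{1.1a}$$

$$z(t)=g\big(x(t),z(t-r)\big) \tag{1.1b}$$

Here $r>0$, $x(t)\in X$, $z(t)\in M$ and $u(t)\in\Omega$. The following hypotheses are in force throughout.

**(P1)** $X\subset\Re^n$ is a closed ball centred at $0$, $\Omega$ is a compact subset of a Euclidean space with $0\in\Omega$, and $M$ is a compact subset of $\Re^m$ or the circle $\mathbb T=\Re/\mathbb Z$. The maps $f$ and $g$ are $C^\infty$ near $\Re^n\times M\times\Omega$ and $X\times M$, respectively. Moreover, $g(X\times M)\subseteq M$, and $\langle x,f(x,z,u)\rangle<0$ for $x\in\partial X$.

**(P2)** The input $u$ is $C^\infty$ and each of its derivatives is bounded. The initial data are $x(0)\in X$ and $z=\varphi$ on $[-r,0]$, with $\varphi\in C^\infty([-r,0];M)$. No matching condition is required.

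We speak of the *scalar case* when $M$ is an interval or the circle; $n$ is always arbitrary. We speak of the *analytic case* when $f,g,\varphi$ are real-analytic and $u$ has a bounded holomorphic extension to a neighbourhood of $[0,\infty)$ of fixed width, for example $u=0$.

**Motivation for the study of unstable difference operators:**

The neutral equation in Hale's form,

$$\frac{d}{dt}\big[z(t)-G(z(t-r))\big]=F\big(z(t),z(t-r)\big),$$

becomes (1.1) with $x(t)=z(t)-G(z(t-r))$. The equation $\dot x(t)=F(x(t),\dot x(t-r))$ in Bellman's form is (1.1) with $f=g=F$. Several commensurate delays are covered by stacking delayed values in $z$. The classical physical model is a lossless transmission line attached to lumped circuits [1,14].

Since the work of Cruz and Hale [3], the general theory of such systems has assumed a stable difference operator. See [7] for the classical results and [6,16,17] for Lyapunov–Krasovskii methods; a marginally stable case is treated in [9]. Karafyllis, Pepe and Jiang [10] prove a small-gain theorem for a class much wider than (1.1), under an input-to-output stability estimate for the difference equation. Their Example 4.2 does admit a growing difference equation, but compensates for it by a damping that grows exponentially in time.

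When a line is terminated by an active element, however, the map $z\mapsto g(x,z)$ is often multistable or chaotic [2,14,19]. Without coupling, this situation is described by the theory of *ideal turbulence* of Sharkovsky and his school: smooth solutions steepen and approach discontinuous periodic functions or random functions [18,19,20]. The closest earlier work on the coupled problem is Part III of [20]. It treats integrable differential-difference equations and small perturbations of them, for which asymptotically discontinuous solutions persist. Singular perturbations are studied in [5,11]. We know of no earlier description of generic solutions for a generic operator, and of no small-gain theorem for such operators.

The usual small-gain argument regards $x$ as an arbitrary input of (1.1b), and this cannot work here. For $z(t)=2z(t-r)+v(t)$, the input equal to $-2\varphi(t-r)$ on $(0,r]$ and to zero afterwards puts the whole solution on the repelling point $0$. One has to show that the feedback (1.1a) cannot do the same, even on a set of phases $t \bmod r$ of positive measure. Our results are as follows.

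* **Scalar operators (Theorem 3.1).** Generic solutions are exponentially absorbed or exponentially equidistributed. In the analytic case this holds if and only if the solution is not *laminar*, a condition that a single value of $z$ or $\dot z$ can rule out.
* **Any dimension (Theorem 3.2).** An analytic solution that reaches the stable part of the operator once does so at almost every phase.
* **Small gain (Theorem 3.3).** Only the gain of the stable part, or the gain of the equation for densities, enters the small-gain condition. The limits are discontinuous periodic solutions in the sense of [10], or equilibria of an averaged equation.
* **Generic operators (Corollary 3.4).** For weak coupling, all of this applies to an open dense set of scalar operators.

Several tools are borrowed. Loss of memory for compositions of expanding maps is known [15], as is the use of self-consistent transfer operators for globally coupled maps [12]. Cutting a curve into pieces of bounded distortion is the method of standard pairs [4]. The rescaling in Theorem 3.2 is in the spirit of Zalcman's lemma [21]. Genericity comes from the density of hyperbolicity in dimension one [13]. The new steps are those that control the feedback: Lemma 2.1, Step 3 in the proof of Theorem 3.1, and the choice of scales in the proof of Theorem 3.2.

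Section 2 contains preliminary results, Section 3 the main results, and Section 4 three examples. Section 5 concludes. The main results are proved in the Appendix.

**Notations**

* $|\cdot|$ denotes the Euclidean norm, the distance on $\mathbb T$, or Lebesgue measure. Primes denote derivatives, and subscripts $x,z$ denote partial derivatives.
* $\|h\|_1$ and $\operatorname{Var}h$ are the $L^1$ norm and the total variation on $\mathbb T$.
* $C$ and $c$ are positive constants that may change from line to line. They may depend on the system and the solution, but not on $k$, $s$, $t$ or $\delta$.
* A sequence $(d_k)$ is *subexponential* if $|d_k|e^{-\varepsilon k}\to0$ for every $\varepsilon>0$.

## 2. Preliminary Results

For $k\ge0$ and for a *phase* $s\in[0,r]$, put $x_k(s)=x(kr+s)$, $u_k(s)=u(kr+s)$ and $z_0(s)=\varphi(s-r)$. The method of steps reads

$$x_k'=f(x_k,z_k,u_k),\qquad z_{k+1}=g(x_k,z_k), \tag{2.1}$$

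with $z(kr+s)=z_{k+1}(s)$ for $s\in(0,r]$. By (P1), the solution exists for all time and $x(t)\in X$. All $x_k,z_k$ are smooth on $[0,r]$, and analytic in the analytic case.

Let $A_k=g_z(x_k,z_k)$. Differentiate (2.1) and eliminate $x_k'$ at each stage. By induction on $p\ge1$,

$$z_{k+1}^{(p)}=A_kz_k^{(p)}+R_{p,k}. \tag{2.2}$$

Here $R_{p,k}$ is a sum of monomials $z_k^{(j_1)}\cdots z_k^{(j_l)}$ with $l\ge0$, $1\le j_i\le p-1$ and $\sum j_i\le p$. The coefficients are fixed smooth functions of $x_k,z_k,u_k,\dots,u_k^{(p-1)}$, so they are bounded uniformly in $k$. In particular, $R_{1,k}=g_xf$.

An *orbit* is a sequence in $M$ with $\zeta_{k+1}=g(v_k,\zeta_k)$ for some inputs $v_k\in X$. A *trap* is a relatively open set $U\subseteq M$, possibly empty, with $g(X\times\overline U)\subseteq U$. Given a trap, define

$$\Gamma=M\setminus U,\qquad S_k=\{s\in[0,r]:z_k(s)\in\Gamma\},\qquad S=\bigcap_kS_k .$$

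The sets $S_k$ are compact and decreasing. Fix $\eta>0$ smaller than the distance from $\Gamma$ to $g(X\times\overline U)$. Then

$$\operatorname{dist}(z_{k+1}(s),\Gamma)\le\eta\ \Longrightarrow\ s\in S_k. \tag{2.3}$$

In the analytic case, fix $s_0\in[0,r]$ and put

$$\omega_k(\delta)=\sup\{|z_k(s)-z_k(s_0)|:\ s\in\mathbb C,\ |s-s_0|<\delta\},$$

with $\omega_k(\delta)=\infty$ if $z_k$ has no holomorphic extension to this disc. The maps $f,g$ extend to a fixed complex neighbourhood of their compact domains. Take $\eta$ and $\delta$ small. If $\omega_k(\delta)\le\eta$, Cauchy's existence theorem extends $x_k$ to the disc, with $|x_k-x_k(s_0)|\le C\delta$. Hence there is $\Lambda\ge1$ such that

$$\omega_k(\delta)\le\eta\ \Longrightarrow\ \omega_{k+1}(\delta)\le\Lambda\,\omega_k(\delta)+C\delta. \tag{2.4}$$

The equation $d_{k+1}=A_kd_k$ has an *exponential dichotomy* for $k\ge k_0$ if there are uniformly bounded projections $P_k$ with the following properties:

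* $P_{k+1}A_k=A_kP_k$, and $A_k$ maps $\ker P_k$ bijectively onto $\ker P_{k+1}$;
* products of $j$ consecutive $A_k$ on the ranges, and of their inverses on the kernels, have norm at most $Ce^{-cj}$.

We use two standard consequences (see [8, §7.6]). For a vector $w$ and a bounded sequence $e$, the equation $d_{k+1}=A_kd_k+e_k$ has a unique bounded solution $d=\mathcal G(w,e)$ with $P_{k_0}d_{k_0}=P_{k_0}w$, and $\mathcal G$ is a bounded linear operator. Also, a subexponential solution of the homogeneous equation with $P_{k_0}d_{k_0}=0$ vanishes.

The first lemma shows that information at one phase controls a whole neighbourhood of it, for all time.

**Lemma 2.1:** *In the analytic case, suppose that $d_{k+1}=A_k(s_0)d_k$ has an exponential dichotomy from some index on. Suppose also that $(z_k^{(p)}(s_0))_k$ is subexponential for every $p\ge1$. Then $\sup_k\omega_k(\delta)\to0$ as $\delta\to0$.*

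**Proof:** Finitely many steps play no role, so let the dichotomy start at $k=0$. Write $\bar x_k=x_k(s_0)$, $\bar z_k=z_k(s_0)$ and $\bar A_k=A_k(s_0)$.

Consider sequences $(\xi_k,\zeta_k)$ of holomorphic functions on $|s-s_0|<\delta$ that vanish at $s_0$ and are bounded by $\sqrt\delta$. Define

$$\xi_k^+(s)=\int_{s_0}^sf(\bar x_k+\xi_k,\bar z_k+\zeta_k,u_k)\,d\sigma,$$

$$e_k=g(\bar x_k+\xi_k^+,\bar z_k+\zeta_k)-\bar z_{k+1}-\bar A_k\zeta_k,\qquad \zeta^+=\mathcal G(z_0-\bar z_0,e).$$

In the supremum norm, $\xi^+$ has size $O(\delta)$ and Lipschitz constant $O(\delta)$ as a function of $(\xi,\zeta)$. The sequence $e$ has size $O(\delta)$ and Lipschitz constant $O(\sqrt\delta)$. For small $\delta$ the map $(\xi,\zeta)\mapsto(\xi^+,\zeta^+)$ is therefore a contraction, and its fixed point has size $O(\delta)$.

The functions $\tilde x_k=\bar x_k+\xi_k$ and $\tilde z_k=\bar z_k+\zeta_k$ solve (2.1), and $P_0\tilde z_0=P_0z_0$. By Cauchy's estimates, their derivatives of each order at $s_0$ are bounded in $k$.

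Suppose that $z_k$ and $\tilde z_k$ have the same derivatives of order less than $p$ at $s_0$, for all $k$. By (2.2), $d_k=z_k^{(p)}(s_0)-\tilde z_k^{(p)}(s_0)$ solves $d_{k+1}=\bar A_kd_k$. It is subexponential and $P_0d_0=0$, so it vanishes. By induction all derivatives agree. Hence $z_k=\tilde z_k$ and $\omega_k(\delta)=O(\delta)$. ◁

Now let $M=\mathbb T$ and $|g_z|\ge\lambda>1$. For $v\in X$, define the transfer operator $L_v$ by

$$\int\psi\,L_vh\,d\zeta=\int\psi(g(v,\zeta))h(\zeta)\,d\zeta .$$

The next lemma says that the difference equation for densities is stable. It is essentially known (cf. [12,15]), and we prove it in the form needed.

**Lemma 2.2:** *There are $K>0$ and $\theta\in(0,1)$, depending only on $\lambda$ and on bounds for the first three $z$-derivatives of $g$, such that*

$$\|L_{v_j}\cdots L_{v_1}h\|_1\le K\theta^j\operatorname{Var}h\qquad\text{whenever }\textstyle\int h=0. \tag{2.5}$$

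*For continuous $v:\Re\to X$, the limit $\rho_v(t)=\lim_jL_{v(t)}L_{v(t-r)}\cdots L_{v(t-jr)}1$ exists in $L^1$. It is a probability density with $\operatorname{Var}\rho_v(t)\le K$, and*

$$\|\rho_v(t)-\rho_{\tilde v}(t)\|_1\le\sum_{j\ge0}\gamma_j\,|v(t-jr)-\tilde v(t-jr)|, \tag{2.6}$$

*where $0\le\gamma_j\le K\theta^j\sup_{x\in X}\|g_x(x,\cdot)\|_{C^2}$.*

**Proof:** By duality, $(Lh)'=L\big((h/g_z)'\big)$. Hence

$$\|(Lh)'\|_1\le\lambda^{-1}\|h'\|_1+C\|h\|_1,\qquad \|(Lh)''\|_1\le\lambda^{-2}\|h''\|_1+C\|h\|_{W^{1,1}}.$$

So all products $L\cdots L1$ are uniformly bounded in $W^{2,1}$.

Let $\mathcal C_\alpha$ be the set of $C^1$ probability densities with $|h'|\le\alpha h$. The same formula gives $L\mathcal C_\alpha\subseteq\mathcal C_{\alpha_1}$, where $\alpha_1=\alpha/\lambda+\sup|g_{zz}|/g_z^2$. Fix $\alpha$ so large that $\alpha_1<\alpha$, and put $\kappa=(1-\alpha_1/\alpha)e^{-\alpha_1}$. Every $h\in\mathcal C_{\alpha_1}$ satisfies $h\ge e^{-\alpha_1}$, so $h=\kappa+(1-\kappa)\tilde h$ with $\tilde h\in\mathcal C_\alpha$.

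It follows that the images of two elements of $\mathcal C_\alpha$ under $j$ operators are at $L^1$ distance at most $2(1-\kappa)^j$. If $\int h=0$, then $1+ch/\|h'\|_\infty\in\mathcal C_\alpha$. Therefore $\|L_{v_j}\cdots L_{v_1}h\|_1\le C(1-\kappa)^j\|h'\|_\infty$. Mollifying a function of bounded variation at scale $(1-\kappa)^{j/2}$ gives (2.5). Applying (2.5) to $L1-1$ shows that $\rho_v(t)$ exists.

Finally, let $v_\tau=\tilde v+\tau(v-\tilde v)$ for two points $v,\tilde v\in X$. By duality,

$$(L_v-L_{\tilde v})h=-\int_0^1\Big(L_{v_\tau}\big(h\,g_x(v_\tau,\cdot)(v-\tilde v)\big)\Big)'\,d\tau .$$

This function has mean zero and variation at most $C\|h\|_{W^{2,1}}\sup\|g_x\|_{C^2}|v-\tilde v|$. Telescope the difference of two finite products, apply (2.5), and pass to the limit to obtain (2.6). ◁

## 3. Stability Results

We begin with scalar operators. Stability of the difference equation is replaced by the following hypothesis.

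**(H1)** *The system is scalar, and there are a trap $U$ and $\lambda>1$ with $|g_z|\ge\lambda$ on $X\times\Gamma$.*

If $U=\emptyset$, then $M$ is necessarily the circle. Put $C_1=\sup|g_xf|/(\lambda-1)$, the supremum being taken over $X\times M\times\Omega$. We call a solution *laminar* if

$$z_k(s)\in\Gamma\quad\text{and}\quad|z_k'(s)|\le C_1\qquad\text{for all }k\ge0,\ s\in[0,r].$$

An unforced equilibrium in $\Gamma$ is an example. We extend $x$ to negative times by the value $x(0)$, so that $\rho_x$ is defined.

**Theorem 3.1 (absorption or equidistribution):** *Assume (H1). There is an open dense set $\mathcal W\subset C^\infty([-r,0];M)$, independent of $x(0)$, such that every solution with $\varphi\in\mathcal W$ has the following property.*

*(a) If $U\ne\emptyset$, then $|S_k|\le Ce^{-ck}$.*

*(b) If $U=\emptyset$, then for every interval $J\subseteq[0,r]$ and every Lipschitz function $\psi$ on $[0,r]\times\mathbb T$,*

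$$\left|\int_J\psi(s,z_k(s))\,ds-\int_J\int_{\mathbb T}\psi(s,\zeta)\,\rho_x\big((k-1)r+s\big)(\zeta)\,d\zeta\,ds\right|\le C\|\psi\|e^{-ck}, \tag{3.1}$$

*where $\|\psi\|$ is the sum of the supremum norm and the Lipschitz constant.*

*In the analytic case, a solution has this property if and only if it is not laminar.*

For analytic data it thus suffices that $\varphi$ takes one value in $U$, or that $|\varphi'|>C_1$ at one point. The theorem contains no small-gain condition.

In case (b), $x$ asymptotically satisfies the system

$$\dot y(t)=\int_{\mathbb T}f(y(t),\zeta,u(t))\,\rho(t-r)(\zeta)\,d\zeta,\qquad \rho(t)=L_{y(t)}\rho(t-r). \tag{3.2}$$

This is again a differential equation coupled with a difference equation. By Lemma 2.2, its difference operator is stable.

In higher dimensions, expansion is replaced by conditions that describe saddles and horseshoes.

**(H2)** *There is a trap $U$ with the following two properties.*

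*(i) Along every forward orbit contained in $\Gamma$, the equation $d_{k+1}=g_z(v_k,\zeta_k)d_k$ has an exponential dichotomy from some index on.*

*(ii) For every input sequence $(v_k)_{k\in\mathbb Z}$, the set of values $\zeta_0$ of two-sided orbits contained in $\Gamma$ is totally disconnected.*

**Theorem 3.2 (one instant implies almost every phase):** *Assume (H2) in the analytic case. If $z(t)\in U$ for at least one $t\ge -r$, then $|S_k|\to0$.*

For the small-gain theorem we need an incremental stability hypothesis on (1.1a). When $U\neq\emptyset$, we also need one on the part of (1.1b) that lies in the trap.

**(H3)** *There is $a>0$ with $\langle x-y,f(x,z,u)-f(y,z,u)\rangle\le-a|x-y|^2$ for all $x,y\in\Re^n$, $z\in M$, $u\in\Omega$. For $x\in X$, the map $f$ is $b$-Lipschitz in $z$ and $b_0$-Lipschitz in $u$.*

**(H4)** *There are disjoint non-empty compact sets $B_1,\dots,B_q\subseteq M$ and a permutation $\pi$, of order $Q$, with $g(X\times B_i)\subseteq B_{\pi(i)}$. Every orbit starting in $U$ reaches $\bigcup B_i$ within a fixed number of steps. Any two orbits starting in the same $B_i$ satisfy*

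$$|\zeta_k-\tilde\zeta_k|\le K\theta^k+\sum_{j<k}\gamma_j|v_{k-1-j}-\tilde v_{k-1-j}|, \tag{3.3}$$

*where $\theta\in(0,1)$ and $0\le\gamma_j\le K\theta^j$.*

**Theorem 3.3 (small-gain theorem):** *Assume (H3), and consider a solution in one of the following situations.*

*(A) $U\neq\emptyset$, (H4) holds, and $|S_k|\to0$. Let $\gamma=\sum\gamma_j$, with $\gamma_j$ from (3.3).*

*(B) $U=\emptyset$, (H1) holds, and (3.1) holds. Let $\gamma=\sum\gamma_j$, with $\gamma_j$ from (2.6).*

*If $b\gamma<a$, there is a continuous periodic function $x^*$ such that*

$$\limsup_{t\to\infty}|x(t)-x^*(t)|\le\frac{b_0}{a-b\gamma}\limsup_{t\to\infty}|u(t)|. \tag{3.4}$$

*If the solution has property (a) or (b) of Theorem 3.1, then moreover*

$$|x(t)-x^*(t)|\le Ce^{-ct}+\frac{b_0}{a-b\gamma}\sup_{\tau\ge0}|u(\tau)|\qquad\text{for all }t\ge0. \tag{3.5}$$

*In situation (A), $x^*$ belongs to a $Qr$-periodic solution $(x^*,z^*)$ of the unforced system, with $z^*$ measurable. If $u=0$, then $\int_T^{T+r}|z-z^*|\,dt\to0$ as $T\to\infty$.*

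*In situation (B), $x^*$ is constant. It is the unique equilibrium of the unforced system (3.2).*

In situation (A), the limit depends on which $B_i$ absorbs each phase, and $z^*$ is in general discontinuous. The discontinuous solutions introduced in [10] therefore appear as the limits of classical ones. If $q=1$ and the origin is an equilibrium in $B_1$, then $x^*=0$. In that case (3.5) is an input-to-output estimate with output $x$, although the operator may be chaotic on $\Gamma$.

A map $g_0$ of the interval or the circle is *hyperbolic* if it has finitely many hyperbolic attracting cycles and the complement $\Sigma$ of their basins is a compact set on which $|(g_0^N)'|>1$ for some $N$. Hyperbolic maps form an open set. By the theorem of Kozlovski, Shen and van Strien [13], they are dense among the $C^\infty$ maps of a compact interval or of the circle.

**Corollary 3.4 (generic scalar operators):** *In the scalar case, let $g(x,z)=G(\varepsilon x,z)$. Here $G$ is smooth, $G(v,M)\subseteq M$ for small $v$, and $g_0=G(0,\cdot)$ is hyperbolic. Given $X$ and $L>0$, there is $\varepsilon_0>0$ with the following property.*

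*Let $|\varepsilon|\le\varepsilon_0$ and $r>0$, and let $f$ satisfy (P1) and (H3) with $b/a\le L$. For $u=0$ and every $\varphi$ in an open dense subset of $C^\infty([-r,0];M)$, the state $x(t)$ converges exponentially to a periodic function. In the analytic case this holds for every $\varphi$ with $\max|\varphi'|>C'|\varepsilon|\sup|f|$, where $C'$ depends only on $G$.*

**Remark 3.5:** The class treated here is narrower than that of [10] in other respects. The delays are constant and commensurate, (1.1a) is an ordinary differential equation, and the inputs are smooth. The constants in (3.5) depend on the solution. No Lyapunov stability is claimed.

## 4. Illustrating Examples

The first example has arbitrarily strong coupling, and its limit is not a solution.

**Example 4.1:** Let $h$ be analytic and $1$-periodic, and consider

$$\frac{d}{dt}\big[z(t)-2z(t-r)\big]=-\big[z(t)-2z(t-r)\big]+h(z(t-r)). \tag{4.1}$$

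The linearization at any equilibrium has infinitely many characteristic roots with real parts tending to $r^{-1}\log2$.

Put $x(t)=z(t)-2z(t-r)$ and read $z$ modulo $1$. Then $f=-x+h(z)$ and $g=2z+x$. Take $X=[-R,R]$ with $R>\max\{|x(0)|,\max|h|\}$. Hypothesis (H1) holds with $U=\emptyset$, $\lambda=2$ and $C_1\le2R$. Since $L_v1=1$ for all $v$, we have $\gamma=0$.

By Theorems 3.1 and 3.3, a solution with analytic initial function either satisfies $|\dot z|\le2R$ almost everywhere, or satisfies

$$z(t)-2z(t-r)\to\int_0^1h(\zeta)\,d\zeta\quad\text{exponentially.}$$

This holds for every delay and every amplitude of $h$.

For $h(z)=\tfrac13+\sin2\pi z$, the limit is $\tfrac13$. No solution has $x\equiv\tfrac13$: this would force $z\in\tfrac12\mathbb Z$ almost everywhere, contradicting $z(t)-2z(t-r)=\tfrac13$. ◁

The second example is a transmission line.

**Example 4.2:** Consider $v_t+i_\xi=0$, $i_t+v_\xi=0$ on $0<\xi<r/2$. At $\xi=r/2$, a nonlinear resistor imposes the reflection law $v-i=-g_0(v+i)$, where $g_0$ maps an interval $M$ into its interior. At $\xi=0$, the line is closed by a capacitance $c_0$ in parallel with a resistance $R_0$:

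$$c_0v_t=-v/R_0-i .$$

A short circuit, $R_0=0$, gives the uncoupled equation $z(t)=g_0(z(t-r))$ of ideal turbulence.

For $R_0>0$, put $\varepsilon=R_0/(1+R_0)$, $v(t,0)=\varepsilon x(t)$ and $z(t)=v(t,0)+i(t,0)$. Then

$$c_0\varepsilon\,\dot x(t)=-x(t)-g_0(z(t-r)),\qquad z(t)=g_0(z(t-r))+2\varepsilon x(t).$$

Take $X=[-R,R]$ with $R>\max|g_0|$. The ratio $b/a=\max|g_0'|$ is independent of $c_0$, $\varepsilon$ and $r$.

Corollary 3.4 therefore applies to an open dense set of reflection laws, including laws with chaotic repellers. For small $R_0$, any capacitance and any length, the terminal voltage of a generic solution with $x(0)\in X$ is asymptotically periodic. ◁

The last example has two delays and a saddle.

**Example 4.3:** Let $h$ be analytic, and consider

$$\dot x(t)=-x(t)+h\big(y(t-r),y(t-2r)\big),\qquad y(t)=\tanh\big(y(t-r)+y(t-2r)\big)+\varepsilon x(t).$$

Put $z(t)=(y(t),y(t-r))\in M=[-2,2]^2$ and $X=[-R,R]$, with $R>\max_M|h|$.

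For $\varepsilon=0$, the origin is a saddle with multipliers $\mu=(1+\sqrt5)/2$ and $-1/\mu$. There are two sinks $\pm(p,p)$, where $p=\tanh2p>0$. Let $B_\pm$ be small balls around them in adapted norms, and let $U$ be the union of their interiors. For small $\varepsilon$, the set $U$ is a trap and (H4) holds with $\gamma=O(|\varepsilon|)$.

To check (H2), first take $\varepsilon=0$. If two consecutive terms $y_{k-1},y_k$ have the same weak sign and are not both zero, monotonicity gives convergence to a sink. A non-zero two-sided orbit in $\Gamma$ must therefore alternate strictly in sign. Then $|y_{k+1}|\le|y_{k-1}|-|y_k|$, that is,

$$|y_{k+1}|+\mu|y_k|\le\mu^{-1}\big(|y_k|+\mu|y_{k-1}|\big).$$

This is impossible for a bounded non-zero two-sided sequence.

By compactness, for small $\varepsilon$ every two-sided orbit in $\Gamma$ stays in a prescribed neighbourhood of the origin. Every forward orbit in $\Gamma$ does so from some index on. Exponential dichotomies persist under uniformly small perturbations of the coefficients [8, §7.6], which gives (H2)(i). The difference of two two-sided orbits with the same inputs is a bounded solution of such a perturbed linear equation. It vanishes, which gives (H2)(ii).

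By Theorems 3.2 and 3.3, for small $\varepsilon$ every solution with analytic initial function that enters $U$ once converges to an $r$-periodic solution. The convergence is uniform in $x$ and in the mean in $y$. ◁

## 5. Conclusions

A stable difference operator is not needed for a small-gain theory of neutral systems. Under hyperbolicity, the feedback cannot hold a generic solution on the unstable part of the operator. The long-time behaviour is then governed by a stable difference equation, either the restriction to a trap or the equation for densities. For weakly coupled scalar operators, this determines the behaviour of generic solutions of generic equations. Incommensurate delays, chaotic attractors in higher dimensions, and non-hyperbolic operators remain open.

## Appendix

**Proof of Theorem 3.1:**

*Step 1: thresholds for the derivatives.* The constant $C_1$ was defined in Section 3. For $p\ge2$, choose $C_p$ recursively so that $|R_{p,k}|\le(\lambda-1)C_p$ whenever $|z_k^{(j)}|\le C_j$ for $1\le j<p$. These constants depend only on the system and on the bounds for the derivatives of $u$.

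If $z_k(s)\in\Gamma$ and the lower derivatives obey their bounds at $s$, then (2.2) gives

$$|z_{k+1}^{(p)}(s)|-C_p\ge\lambda\big(|z_k^{(p)}(s)|-C_p\big). \tag{A1}$$

Define the compact sets

$$E_p=\{s\in S:\ |z_k^{(j)}(s)|\le C_j\text{ for all }k\ge0,\ 1\le j\le p\},\qquad E_\infty=\bigcap_pE_p,$$

with $E_0=S$. By (A1), $|z_k^{(p+1)}(s)|\to\infty$ at every $s\in E_p\setminus E_{p+1}$.

*Step 2: $E_\infty$ is empty for the data in the theorem.* Let $\mathcal W$ be the set of $\varphi$ such that at every point of $[-r,0]$ we have $|\varphi^{(p)}|>C_p$ for some $p\ge1$. Then $\varphi\in\mathcal W$ implies $E_\infty=\emptyset$. The set $\mathcal W$ is open by compactness.

To see that it is dense, take $\varphi$ with values in the interior of $M$ and add $N^{1/2-p}\sin Ns$. As $N\to\infty$, this perturbation tends to zero in $C^{p-1}$. For large $N$, at every point the derivative of order $p$ or $p+1$ exceeds its threshold. Since $p$ is arbitrary, $\mathcal W$ is dense.

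In the analytic case, let $s_0\in E_\infty$. Lemma 2.1 applies with $P_k=0$ and gives $\sup_k\omega_k(\delta)\le\eta$ for some $\delta$. By (2.3), all phases near $s_0$ belong to $S$. By Cauchy's estimates, the derivatives of each order are bounded in $k$ at these phases. By Step 1, they belong to $E_\infty$.

So $E_\infty$ is open and closed in $[0,r]$. If it equals $[0,r]$, the solution is laminar. Otherwise it is empty.

In Steps 3–6 we assume $E_\infty=\emptyset$.

*Step 3: $E_1$ is finite.* Let $s_0\in E_1$. Then $s_0\in E_p\setminus E_{p+1}$ for some $p\ge1$. We prove the following claim.

**Claim:** *There is $\nu>0$ such that, for every phase $s\ne s_0$ close to $s_0$, we have $|z_k'(s)|>C_1+1$ for some $k\le\nu\log(1/|s-s_0|)$.*

Put $\delta=|s-s_0|\le1$ and $I=[s_0-\delta,s_0+\delta]\cap[0,r]$. Let $\underline m_k$ and $\overline m_k$ be the minimum and the maximum of $|z_k^{(p+1)}|$ on $I$. Set

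$$H=4\,p!\,\Big(1+C_1+\sum_{j\le p}C_j\Big).$$

Suppose that $\overline m_k\delta^p\le H$. By Taylor's formula at $s_0$, on $I$ we have

$$|z_k^{(j)}|\le C+\overline m_k\delta^{p+1-j}\le C\delta^{1-j},\qquad1\le j\le p.$$

The case $j=1$ gives $|A_k-A_k(s_0)|\le C\delta$ on $I$. A monomial of $R_{p+1,k}$ with $l\ge1$ factors is bounded by

$$C+C\,\overline m_k\,\delta^{\,p+l-\sum j_i}.$$

The exponent is at least $1$, because $\sum j_i\le p$ if $l=1$, and $\sum j_i\le p+1$ if $l\ge2$.

Write $\alpha_k=|A_k(s_0)|\ge\lambda$. By (2.2), there is $\beta$, independent of $k$ and $\delta$, such that

$$\overline m_{k+1}\le\alpha_k\overline m_k+\beta\delta\,\overline m_k+\beta,\qquad \underline m_{k+1}\ge\alpha_k\underline m_k-\beta\delta\,\overline m_k-\beta. \tag{A2}$$

By Step 1, we can fix $k_0$ with

$$\mu:=|z_{k_0}^{(p+1)}(s_0)|\ge\max\{1,\ 8\beta/(\lambda-1)\}.$$

Put $\Pi_k=\alpha_{k_0}\cdots\alpha_{k-1}\ge\lambda^{k-k_0}$ and $N=\lceil(p+1)\log(1/\delta)/\log\lambda\rceil$.

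Let $k_0\le k\le k_0+N$, and suppose that $\overline m_j\delta^p\le H$ for $k_0\le j<k$. Dividing (A2) by the products $\Pi$ and iterating gives

$$\frac{\overline m_k}{\Pi_k}\le(1+\beta\delta)^N\Big(\overline m_{k_0}+\frac\mu8\Big),\qquad \frac{\underline m_k}{\Pi_k}\ge\underline m_{k_0}-\frac\mu8-\beta\delta N\max_{k_0\le j\le k}\frac{\overline m_j}{\Pi_j}.$$

As $\delta\to0$, we have $\delta N\to0$ and $\underline m_{k_0},\overline m_{k_0}\to\mu$. Hence, for small $\delta$,

$$\tfrac12\mu\Pi_k\le\underline m_k\le\overline m_k\le2\mu\Pi_k. \tag{A3}$$

Since $\frac12\mu\lambda^N\delta^p\ge1/(2\delta)>H$, there is a first $k\in[k_0,k_0+N]$ with $\overline m_k\delta^p>H$. Estimate (A3) is valid for this $k$, so $\underline m_k\delta^p>H/4$. Taylor's formula with Lagrange remainder gives

$$|z_k'(s)|\ge\frac{\underline m_k\delta^p}{p!}-\sum_{j\le p}C_j>C_1+1 .$$

This proves the Claim. Every point of the compact set $E_1$ is therefore isolated, and $E_1$ is finite. From now on $\nu$ is a constant valid for all its points.

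*Step 4: steepness and distortion.* We show that there is $D$ with the following property. For large $k$, there is an open set $N_k$, consisting of at most $\#E_1$ intervals, with $|N_k|\le Ce^{-ck}$ and

$$|z_k'|\ge\lambda^{k/2},\qquad|z_k''|\le D|z_k'|^2\qquad\text{on }S_{k-1}\setminus N_k. \tag{A4}$$

Let $l=\lfloor\sigma k\rfloor$, where $\sigma\in(0,1/4)$ is chosen below. Let $N_k$ be the open $e^{-l/\nu}$-neighbourhood of $E_1$.

For large $l$, every $s\in S_l\setminus N_k$ has $|z_j'(s)|>C_1+1$ for some $j\le l$. In a fixed open neighbourhood of $E_1$ this is the Claim. Outside that neighbourhood it follows from compactness, because the compact sets

$$\{s\in S_l:|z_j'(s)|\le C_1+1\text{ for }j\le l\}$$

decrease to $E_1$.

Now let $s\in S_{k-1}\setminus N_k$. By (A1), $|z_j'(s)|\ge\lambda^{j-l}$ for $l\le j\le k$. This gives the first inequality in (A4).

For $2l\le j<k$ and large $l$, it also gives $|z_{j+1}'|\ge\lambda^{-1/4}|A_j||z_j'|$ at $s$. By (2.2),

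$$|z_{j+1}''|\le|A_j||z_j''|+C(1+|z_j'|^2).$$

Thus $q_j=|z_j''(s)|/|z_j'(s)|^2$ satisfies $q_{j+1}\le\lambda^{-1/2}q_j+C$.

Equation (2.2) also gives the crude bound $|z_j''|\le C\Lambda_1^j$ for some $\Lambda_1$, independent of $\sigma$. Hence

$$q_k\le C\Lambda_1^{2l}\lambda^{-(k-2l)/2}+C,$$

which is bounded if $\sigma$ is small. This proves (A4).

On an interval where (A4) holds, $z_k$ is monotone. Moreover, $\log|z_k'|$ varies by at most $D$ times the length of the image.

*Step 5: proof of (a).* Consider the components $I$ of

$$\{s\in[0,r]\setminus N_k:\ \operatorname{dist}(z_k(s),\Gamma)\le\eta\}.$$

By (2.3), they are contained in $S_{k-1}$, so (A4) holds on them. The image $z_k(I)$ misses the non-empty set $g(X\times\overline U)$, so it has length at most $|M|$. Hence $|I|\le|M|\lambda^{-k/2}$, and the values of $|z_k'|$ on $I$ differ by a factor of at most $e^{D|M|}$.

At most $2\#E_1+2$ components contain an endpoint of a component of $[0,r]\setminus N_k$. Let $I$ be any other component that meets $S_k$. The function $\operatorname{dist}(z_k,\Gamma)$ equals $\eta$ at the endpoints of $I$ and vanishes somewhere in $I$. So $z_k(I)$ contains an interval of length $\eta$ outside $\Gamma$, and

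$$|I\setminus S_k|\ge\kappa|I|,\qquad\kappa=\eta e^{-D|M|}/|M| .$$

Summing over the components gives $|S_k|\le(1-\kappa)|S_{k-1}|+Ce^{-ck}$. This implies (a).

*Step 6: proof of (b).* Here $S_k=[0,r]$ for all $k$. We prove (3.1) at step $k+j$, where $j$ is a small multiple of $k$. Put

$$G_s=g(x_{k+j-1}(s),\cdot)\circ\cdots\circ g(x_k(s),\cdot),\qquad\Psi(s,\zeta)=\psi(s,G_s(\zeta)).$$

Then $\psi(s,z_{k+j}(s))=\Psi(s,z_k(s))$. The function $\Psi$ is Lipschitz in $s$ with constant $C\Lambda_2^j\|\psi\|$, for a fixed $\Lambda_2$.

Cut $J\setminus N_k$ into intervals $I$ on which $z_k$ makes exactly one turn around the circle. At most $\#E_1+1$ incomplete pieces are left over. By (A4), every piece has length at most $\lambda^{-k/2}$. The part of $J$ not covered by complete turns therefore has measure at most $Ce^{-ck}$.

The image under $z_k$ of normalized Lebesgue measure on $I$ has a density $h_I$. By (A4), $\operatorname{Var}h_I\le(D+1)e^D$. For each $s'\in I$,

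$$\frac1{|I|}\int_I\Psi(s,z_k(s))\,ds=\int\Psi(s',\zeta)h_I(\zeta)\,d\zeta+O\big(\|\psi\|\Lambda_2^j\lambda^{-k/2}\big).$$

Apply (2.5) to $h_I-\rho_x((k-1)r+s')$, and use $\rho_x(t)=L_{x(t)}\rho_x(t-r)$. The last integral equals

$$\int\psi(s',\zeta)\,\rho_x\big((k+j-1)r+s'\big)(\zeta)\,d\zeta+O(\|\psi\|\theta^j).$$

Integrate over $s'\in I$ and sum over $I$. The total error is at most

$$C\|\psi\|\big(e^{-ck}+\Lambda_2^j\lambda^{-k/2}+\theta^j\big).$$

Every large integer can be written as $k+j$ with $j$ a small fixed proportion of it. This gives (3.1).

*Step 7: laminar solutions are exceptional.* If the solution is laminar, then $S_k=[0,r]$, so (a) fails. For (b), take $J=[0,\delta]$ and $\psi(s,\zeta)=|\zeta-z_k(0)|$. The first integral in (3.1) is at most $C_1\delta^2$. The second is at least $c\delta$, because $\rho_x$ is uniformly bounded. So (3.1) fails for small $\delta$. ◁

**Proof of Theorem 3.2:** The main step is the following fact.

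**Fact:** *If $S$ has density one at $s_0\in S$ from at least one side, then $S$ contains a neighbourhood of $s_0$ in $[0,r]$.*

Put $\delta_j=2^{-j}$, and let $k_j$ be the first $k$ with $\omega_k(\delta_j)>\eta$. The sequence $k_j$ is non-decreasing and tends to infinity. If $k_j=\infty$ for some $j$, the Fact follows from (2.3). Suppose that all $k_j$ are finite. We derive a contradiction in each of two cases.

*Case 1: $k_{j+1}-k_j\to\infty$.* Then $k_j/j\to\infty$. For $k_{j-1}\le k<k_j$, Cauchy's estimates give

$$|z_k^{(p)}(s_0)|\le p!\,\eta\,2^{jp},\qquad\text{with }j=o(k).$$

So the derivatives of each order at $s_0$ are subexponential. By (H2)(i) and Lemma 2.1, $k_j=\infty$ for large $j$. This is a contradiction.

*Case 2: $k_{j+1}-k_j\le N$ along a subsequence.* Apply (2.4) with radius $\delta_{j+1}$ between the steps $k_j$ and $k_{j+1}$. Apply it also with radius $\delta_j$ at step $k_j-1$. This gives

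$$\omega_{k_j}(\delta_j/2)\ge\Lambda^{-N}\eta-CN\delta_j,\qquad\omega_{k_j}(\delta_j)\le\Lambda\eta+C\delta_j. \tag{A5}$$

For $i\in\mathbb Z$, put $Z_i^j(w)=z_{k_j+i}(s_0+\delta_jw)$. For $i\le0$, these functions are holomorphic and uniformly bounded on $|w|<1$. Pass to a diagonal subsequence along which they converge locally uniformly to functions $Z_i$, and along which $x_{k_j+i}(s_0)\to v_i\in X$ for every $i\in\mathbb Z$. By (A5), $Z_0$ is not constant.

Let $W$ be the interval $(0,1)$ or $(-1,0)$, according to the side on which $S$ has density one. For $w\in W$,

$$|x_k(s_0+\delta_jw)-x_k(s_0)|\le C\delta_j\quad\text{for all }k.$$

By (2.1), the functions $Z_i^j$ therefore converge locally uniformly on $W$ for $i>0$ as well. The limits satisfy

$$Z_{i+1}(w)=g(v_i,Z_i(w)),\qquad i\in\mathbb Z,\ w\in W.$$

By the density assumption, each $w\in W$ is a limit of points $w_j$ with $s_0+\delta_jw_j\in S$. Hence $Z_i(w)\in\Gamma$ for all $i$.

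So $Z_0(W)$ is a connected set of values of two-sided orbits in $\Gamma$, all with the same inputs $(v_i)$. It contains more than one point, since $Z_0$ is holomorphic and not constant. This contradicts (H2)(ii), and the Fact is proved.

Now suppose that $|S|>0$. At a Lebesgue density point, the Fact gives a non-degenerate interval in $S$. Take the maximal closed interval in $S$ that contains it. Its endpoints are points of one-sided density one. By the Fact, they must be $0$ and $r$, so $S=[0,r]$. This contradicts $z(t)\in U$. Therefore $|S|=0$, and $|S_k|\to0$. ◁

**Proof of Theorem 3.3:**

*Step 1: a common form for the two situations.* In situation (B), let $\mu_v(t)$ be the measure with density $\rho_v(t)$.

In situation (A), almost every phase eventually lies in $\bigcup B_i$. Hence there is a measurable function $\iota:\Re\to\{1,\dots,q\}$ with $\iota(t)=\pi(\iota(t-r))$, such that $z(t)\in B_{\iota(t)}$ whenever $z(t)\in\bigcup B_i$. It is $Qr$-periodic.

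Let $v:\Re\to X$ be continuous. Start orbits in the remote past and use (3.3). This gives a unique function $\zeta_v$ with

$$\zeta_v(t)\in B_{\iota(t)},\qquad\zeta_v(t)=g(v(t),\zeta_v(t-r)),$$

and this function is measurable. Let $\mu_v(t)$ be the Dirac mass at $\zeta_v(t)$.

In both situations, define

$$F_v(t,y,u)=\int f(y,\zeta,u)\,\mu_v(t-r)(d\zeta).$$

This vector field points into $X$ on $\partial X$ and inherits the contraction inequality of (H3). By (2.6) or (3.3), for $y\in X$,

$$|F_v(t,y,u)-F_{\tilde v}(t,y,u)|\le b\sum_{j\ge0}\gamma_j\,|v-\tilde v|\big(t-(j+1)r\big). \tag{A6}$$

The given solution satisfies $\dot x=F_x(t,x,u)+e(t)$, where

$$\sup_{0\le h\le r}\left|\int_T^{T+h}e(t)\,dt\right|\to0\quad\text{as }T\to\infty. \tag{A7}$$

In situation (B), this is (3.1) with $\psi(s,\zeta)=f(x_k(s),\zeta,u_k(s))$.

In situation (A), inequality (3.3) gives $|z(t)-\zeta_x(t)|\le K\theta^j$ whenever $z(t-jr)\in\bigcup B_i$. Take $j=\lfloor T/(2r)\rfloor$ and use $|S_k|\to0$. We obtain $\int_T^{T+r}|z-\zeta_x|\,dt\to0$, which implies (A7).

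Under property (a) or (b), these convergences are exponential.

*Step 2: the periodic limit.* Take $Q=1$ in situation (B). Let $v:\Re\to X$ be continuous and $Qr$-periodic. The period map of $\dot y=F_v(t,y,0)$ is a contraction of $X$. So this equation has a unique $Qr$-periodic solution $\Phi(v)$ in $X$.

By (H3) and (A6), $\Phi$ has Lipschitz constant at most $b\gamma/a<1$ in the supremum norm. Let $x^*$ be its fixed point.

In situation (A), the pair $(x^*,z^*)$ with $z^*=\zeta_{x^*}$ solves the unforced system. In situation (B), $\Phi$ maps constants to constants. So $x^*$ is the unique equilibrium of the unforced system (3.2).

*Step 3: the estimate.* Put

$$\mathcal E(t)=\int_0^te^{-(t-\tau)}e(\tau)\,d\tau\quad\text{for }t\ge0,\qquad\mathcal E(t)=0\quad\text{for }t<0.$$

Integration by parts on consecutive intervals of length $r$, together with (A7), shows that $\mathcal E(t)\to0$. The convergence is exponential if (A7) is.

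The function $y=x-\mathcal E$ satisfies $\dot y=F_x(t,x,u)+\mathcal E$ for $t\geq0$. By (H3) and (A6), the bounded function $w=|y-x^*|$ satisfies, almost everywhere on $t\ge0$,

$$\dot w\le-aw+b\sum_j\gamma_j\,w\big(t-(j+1)r\big)+b_0|u|+\epsilon(t). \tag{A8}$$

Here $\epsilon(t)=C|\mathcal E(t)|+b\sum_j\gamma_j|\mathcal E(t-(j+1)r)|\to0$.

Variation of constants gives

$$a\limsup w\le b\gamma\limsup w+b_0\limsup|u|,$$

which is (3.4).

Suppose now that $\epsilon$ decays exponentially. Put

$$w_1=\max\Big\{0,\ w-\frac{b_0\sup|u|}{a-b\gamma}\Big\}.$$

For all sufficiently small $c>0$, inequality (A8) yields

$$w_1(t)\le Ce^{-ct}+b\sum_j\gamma_j\int_0^te^{-a(t-\tau)}w_1\big(\tau-(j+1)r\big)\,d\tau .$$

Choose $c$ so small that also

$$\kappa:=\frac{b}{a-c}\sum_j\gamma_je^{c(j+1)r}<1.$$

The finite quantity $V(t)=\sup_{\tau\le t}e^{c\tau}w_1(\tau)$ then satisfies $V\le C+\kappa V$. This proves (3.5).

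Finally, consider situation (A) with $u=0$. Then (3.3) and (3.4) give $\zeta_x(t)-z^*(t)\to0$. Together with Step 1, this gives $\int_T^{T+r}|z-z^*|\,dt\to0$. ◁

**Proof of Corollary 3.4:** We first choose a coordinate in which $g_0$ expands $\Sigma$ in one step. The positive continuous weight $w=\sum_{j<N}|(g_0^j)'|$ satisfies

$$w(g_0(z))\,|g_0'(z)|=w(z)-1+|(g_0^N)'(z)|>w(z)\qquad\text{on }\Sigma .$$

The strict inequality persists for an analytic approximation of $w$. Take a primitive of this approximation, normalized in the case of the circle, as a new coordinate. Then $|g_0'|>1$ on a neighbourhood of $\Sigma$. The constant $b$ changes by a factor that depends only on $g_0$.

Suppose that $g_0$ has no attracting cycle. Then $\Sigma=M$, and (H1) holds with $U=\emptyset$ for small $\varepsilon$. Lemma 2.2 gives $\gamma=O(|\varepsilon|)$.

Otherwise, choose small disjoint closed intervals $B_i$, which are neighbourhoods in $M$ of the attracting periodic points. Arrange that $g_0(B_i)\subset\operatorname{int}B_{\pi(i)}$, and that the product of the numbers $\max_{B_i}|g_0'|$ over each cycle is less than $1$. Put

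$$U=g_0^{-k}\Big(\bigcup_i\operatorname{int}B_i\Big).$$

Then $g_0(\overline U)\subset U$ and $g_0^{k+1}(\overline U)\subset\bigcup_i\operatorname{int}B_i$.

As $k$ increases, the compact sets $M\setminus U$ decrease to $\Sigma$. Fix $k$ so large that $|g_0'|>1$ on $M\setminus U$. All these properties persist for small $\varepsilon$, uniformly over inputs in $X$. Hence (H1) and (H4) hold, with $\gamma_j\le C|\varepsilon|\theta^j$.

In both cases $b\gamma<a$ for small $\varepsilon$, uniformly in $r$ and in the admissible $f$. Theorems 3.1 and 3.3 give the first assertion. Since $C_1=O(|\varepsilon|\sup|f|)$, the condition on $\max|\varphi'|$ excludes laminar solutions, which gives the second. ◁
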